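\documentclass[aps,prd,amsmath,amssymb,eqsecnum,nofootinbib,secnumarabic,
  onecolumn,notitlepage]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dN}{\Delta N_{\rm eff}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\TeV}{{\rm TeV}}

\begin{document}
\title{A dark radiation floor for thermal right sneutrino dark matter\\
  in $U(1)'$ supersymmetric models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study right sneutrino dark matter in $E_6$-motivated $U(1)'$ supersymmetric
models with Dirac neutrinos. We derive a dispersive lower bound on the thermal
relic density that holds on and off resonance and requires no knowledge of
widths or final states. The couplings that enter it are limited by the
interaction strength of the right-handed neutrinos. As a result, a sneutrino
that freezes out through pair annihilation implies $\dN\geq0.12$, provided that a
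scale $\mu_*$, close to the higgsino mass, does not exceed 3~TeV and that the
other new massive particles are heavier than 400~GeV (900~GeV if coloured). This
holds for every $U(1)'$ mixing angle, any perturbative gauge coupling and kinetic
mixing, any $Z'$ mass above 2~TeV and any sneutrino mass between 1~GeV and
100~TeV. The floor exceeds the current 95\% confidence level limit $\dN<0.107$.
At this level, the $Z'$ and singlet resonances cannot account for the relic
density, and Higgs-mediated annihilation requires $\mu_*>3.7$~TeV. We finally
discuss direct detection, neutralino dark matter and collider searches.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Extending the minimal supersymmetric standard model by a $U(1)'$ gauge factor
ties the higgsino mass to the breaking of the new symmetry, and provides a second
dark matter candidate. In these models, known as UMSSM, the right sneutrino is
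neutral under the Standard Model (SM) gauge group but can be thermalised by its
$U(1)'$ interactions~\cite{Lee}. Its relic density has been computed in
numerical scans of the models descending from $E_6$, without and with kinetic
mixing~\cite{BDP,BDLP,BDT}. The viable points lie mostly near a Higgs or $Z'$
resonance.

Araz, Frank and Fuks~\cite{AFF} asked whether dark matter can tell these models
apart. Scanning $Z'$ masses up to 5.2~TeV, they found acceptable sneutrino dark
matter in the $U(1)'_\psi$ and $U(1)'_\eta$ models, preferably at half the Higgs
boson mass, and identified the spin-independent cross section as a discriminating
observable. A scan, however, says nothing beyond its ranges, and it can miss
narrow resonances or special mixing angles.

The same gauge interaction produces the light right-handed neutrinos, which add
to the radiation density. The resulting constraint is an old one~\cite{SOS}. It
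has been applied to $E_6$ models~\cite{BLL,SG,AGS} and refined for $B-L$ and
related symmetries~\cite{AH,LRX,HL}. Three species that decouple from the SM
plasma give $\dN\geq0.14$, which recent data disfavour~\cite{GH}, as noted for
left-right models in Ref.~\cite{CF}. The work closest to ours in spirit is
Ref.~\cite{LHH}, which correlates $\dN$ numerically with the abundance of a Dirac
fermion coupled to a $B-L$ boson. In the UMSSM the constraint can always be
evaded by raising the $Z'$ mass or by reducing the neutrino charge. These studies
do not determine whether a thermal sneutrino, which also annihilates through
scalar resonances, survives in those limits.

The aim of this article is to answer that question analytically. We bound the
relic density by a correlator evaluated at spacelike momentum, where resonances
cause no enhancement. The weight with which a resonance enters the relic density
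is known from Refs.~\cite{GS,GG}, and a spectral treatment of resonant
annihilation is given in Ref.~\cite{Laine}. The idea of bounding a timelike
integral by a spacelike quantity is borrowed from the hadronic vacuum
polarisation~\cite{BdR}. To our knowledge, the resulting bound~\eqref{eq:omega}
and the floor~\eqref{eq:main}, which is our main result, are new.

We introduce the models in Sec.~\ref{sec:model}. In Sec.~\ref{sec:param} we state
our assumptions and derive the sneutrino couplings and the right-handed neutrino
abundance. Sec.~\ref{sec:snu} contains the relic density bound and its
consequences. We comment on neutralinos and colliders in Sec.~\ref{sec:neu}, and
conclude in Sec.~\ref{sec:conc}.

\section{UMSSM Models}\label{sec:model}

We adopt the field content of Ref.~\cite{AFF}. Besides the quark and charged
lepton Yukawa terms, the superpotential contains $\lambda SH_uH_d+Y_\nu LH_uN$.
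Neutrinos are Dirac particles, so that $Y_\nu\lesssim10^{-11}$ is negligible, as
is left-right sneutrino mixing. The remaining $E_6$ states are taken to be
decoupled. The scalar vacuum expectation values are $v_{u,d,S}/\sqrt2$, with
$\tan\beta=v_u/v_d$ and $v=246.2$~GeV. We write $\mu=\lambda v_S/\sqrt2$ and
normalise the soft trilinear term as $V\supset-\lambda A_\lambda SH_u^0H_d^0+
{\rm h.c.}$

The charge $Q'=Q'_\psi\cos\theta_{E_6}-Q'_\chi\sin\theta_{E_6}$ is constant on
$SU(5)$ multiplets. On the matter $\mathbf{10}$ and $\bar{\mathbf5}$ it equals
\be
 Q_{10}=\frac{\cos\theta_{E_6}}{\sqrt{24}}+\frac{\sin\theta_{E_6}}{\sqrt{40}}\ ,
 \qquad
 Q_{5}=\frac{\cos\theta_{E_6}}{\sqrt{24}}-\frac{3\sin\theta_{E_6}}{\sqrt{40}}\ .
\ee
Invariance of the superpotential gives $Q_{H_u}=-2Q_{10}$,
$Q_{H_d}=-Q_{10}-Q_5$ and
\be\label{eq:charges}
 Q_S=3Q_{10}+Q_5\ ,\qquad
 Q_\nu=2Q_{10}-Q_5=\sqrt{2/3}\,\sin(\theta_{E_6}-\theta_N)\ ,
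\ee
where $\theta_N=-\arctan(1/\sqrt{15})$ defines the $U(1)'_N$ model. We require
$Q_S\neq0$, so that the singlet breaks the symmetry and
$M_{Z'}\simeq g'|Q_S|v_S$. Once the gauge kinetic terms are diagonalised, kinetic
mixing rescales $g'$ and adds a multiple of the hypercharge to $Q'$~\cite{BDT}.
It leaves $Q_S$ and $Q_\nu$ unchanged, and $g'$ denotes the rescaled coupling.

Our analysis involves two effective Fermi constants, $G$ and $G_\nu$:
\be\label{eq:G}
 G=\frac{g'^2|Q_\nu|\sqrt\Sigma}{M_{Z'}^2}\ ,\qquad
 G_\nu=\frac{g'^2Q_\nu^2}{M_{Z'}^2}=\frac{r^2}{v_S^2}\ ,\qquad
 \Sigma=20Q_{10}^2+15Q_5^2\ ,\qquad r=\frac{Q_\nu}{Q_S}\ .
\ee
The sum $\Sigma$ runs over the complete $SU(5)$ multiplets that do not contain
the top quark. The Cauchy-Schwarz inequality applied to Eq.~\eqref{eq:charges}
yields $Q_\nu^2\leq(\frac4{20}+\frac1{15})\Sigma$ and
$Q_S^2\leq(\frac9{20}+\frac1{15})\Sigma$. Hence, for every mixing angle,
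\be\label{eq:CS}
 G_\nu\leq\sqrt{\frac4{15}}\ G\ ,\qquad
 \frac{|r|}{v_S^2}\leq\sqrt{\frac{31}{60}}\ G\ .
\ee
As a quadratic form in $(\cos\theta_{E_6},\sin\theta_{E_6})$, $\Sigma$ has trace
$16/3$ and determinant 5, so that $\Sigma\geq(8-\sqrt{19})/3>1.21$.

\section{Parameter Space and Constraints}\label{sec:param}

\subsection{Technical setup}\label{sec:setup}

We work at leading order in perturbation theory and make the following
assumptions.
\begin{enumerate}
\item[(i)] The couplings are perturbative, with $g',|\lambda|\leq1$, and
 $M_{Z'}\geq2$~TeV. The Higgs sector is in the decoupling regime, with a SM-like
 state of mass $M_h=125.2$~GeV.
\item[(ii)] The Universe is radiation dominated, without entropy injection, from
 a temperature of at least 100~GeV and from before dark matter freeze-out.
\item[(iii)] Coloured superpartners are heavier than 900~GeV. The other new
 massive particles, except for the three right sneutrinos, are heavier than
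 $M_{\rm min}=400$~GeV. We also quote some results for $M_{\rm min}=80$~GeV.
\item[(iv)] The lightest superpartner is a right sneutrino of mass $m$, with
 $1~\GeV\leq m\leq100$~TeV. It is in chemical equilibrium at $T=m/15$ or earlier.
 It is afterwards depleted only by its own pair annihilation, in kinetic
 equilibrium with the plasma.
\end{enumerate}
Assumption (iv) is used only in Sec.~\ref{sec:snu}. We impose no unification of
soft terms and perform no scan. All numbers follow from the formulae displayed
and the inputs cited.

We require $\Omega h^2\leq0.121$~\cite{Planck}. For the radiation density we use
the combination of primordial abundances, microwave background and baryon
acoustic oscillation data of Ref.~\cite{GH},
\be\label{eq:data}
 N_{\rm eff}=2.990\pm0.070\ ,\qquad \dN<0.107\quad(95\%\ {\rm CL})\ .
\ee
The limit becomes 0.116 if large-scale polarisation data are added.

\subsection{Sneutrino couplings to the Higgs sector}\label{sec:higgs}

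The sneutrino interacts with the other scalars only through the $U(1)'$ $D$-term,
\be\label{eq:O}
 V\supset|\tilde\nu|^2\,{\cal O}\ ,\qquad
 {\cal O}=g'^2Q_\nu\sum_aQ_a|\phi_a|^2
 =\langle{\cal O}\rangle+g'Q_\nu\,{\mathbf d}\cdot\boldsymbol\varphi+\dots\ .
\ee
Here $\boldsymbol\varphi$ collects the three CP-even fields and
${\mathbf d}=g'(Q_{H_d}v_d,Q_{H_u}v_u,Q_Sv_S)$, the charges including any kinetic
mixing. The singlet row of the CP-even mass matrix~\cite{BDP,BDT} can be written
as $g'Q_Sv_S\,{\mathbf d}+{\mathbf w}$, with
\be
 {\mathbf w}=\frac1{v_S}\Big(2\mu^2v_d-\mu A_\lambda v_u,\ \
 2\mu^2v_u-\mu A_\lambda v_d,\ \ \mu A_\lambda\frac{v_uv_d}{v_S}\Big)\ .
\ee
We contract this row with a unit eigenvector ${\mathbf e}_i$ of eigenvalue
$M_i^2$. The trilinear coupling $g_i=g'Q_\nu\,{\mathbf d}\cdot{\mathbf e}_i$ of
the eigenstate to a sneutrino pair is then exactly
\be\label{eq:gi}
 g_i=\frac r{v_S}\big(M_i^2\,e_{iS}-{\mathbf w}\cdot{\mathbf e}_i\big)\ .
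\ee

For the SM-like state we define a scale $\mu_*$ and a third Fermi constant by
\be\label{eq:Gh}
 |g_h|=\frac{2|r|\,v\,\mu_*^2}{v_S^2}\ ,\qquad G_h=\frac{g_h^2}{M_h^4}\ .
\ee
Inserting ${\mathbf e}_h\simeq(\cos\beta,\sin\beta,O(v/v_S))$ in
Eq.~\eqref{eq:gi} gives
\be\label{eq:mustar}
 \mu_*^2=\big|\mu^2-\tfrac12\mu A_\lambda\sin2\beta\big|+O(M_h^2)\ .
\ee
The scale $\mu_*$ thus reduces to the higgsino mass at large $\tan\beta$. Our
bounds use only the definition~\eqref{eq:Gh}, in which loop corrections to $g_h$
can be absorbed.

The component of ${\mathbf w}$ along the heavy doublet has magnitude
$vM_A^2|\sin4\beta|/(4v_S)$, where $M_A^2\simeq2\mu A_\lambda/\sin2\beta$. For
the two heavy states, Eq.~\eqref{eq:gi} therefore gives
$g_i/M_i^2=(r/v_S)[e_{iS}+O(v/v_S)]$. At leading order in $v/v_S$ the singlet is
itself an eigenvector, with mass $M_{Z'}$. For a bounded smooth function $f$ of
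$\ln M_i^2$ we obtain
\be\label{eq:poles}
 \sum_i\frac{g_i^2}{M_i^4}\,f(M_i^2)=G_h\,f(M_h^2)+G_\nu\,f(M_{Z'}^2)
 +O(G_\nu v/v_S)\ .
\ee
This also covers a heavy doublet degenerate with the singlet, since their mixing
only shares the weight between equal masses. By Eq.~\eqref{eq:CS},
$G_\nu v/v_S<vG^{3/2}$. This is about $10^{-3}G$ for the values
$G\sim10^{-11}~\GeV^{-2}$ that matter below.

\subsection{$Z'$ phenomenology in the early Universe}\label{sec:nuR}

A right-handed neutrino pair annihilates into a SM Weyl fermion $f$ and its
antiparticle with a cross section $|C_f|^2s/(12\pi)$, where
\be
 C_f=g'^2Q_\nu\,\Delta(s)\,\big[Q_f+a(s)\,Y_f+b(s)\,T_{3f}\big]\ .
\ee
Here $\Delta$ is the $Z'$ propagator, and the flavour-independent functions $a$
and $b$ contain the kinetic mixing and the $Z$--$Z'$ mass mixing. On a complete
$SU(5)$ multiplet $Q_f$ is constant whereas $Y$ and $T_3$ are traceless. The
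interference therefore cancels in the sum over $f$, and mixing can only increase
the rate. Moreover $|\Delta|\geq1/M_{Z'}^2$ for $s<2M_{Z'}^2$, up to
$O(v^2/M_{Z'}^2)$ corrections, and larger $s$ is irrelevant for $T\leq100$~GeV.
Keeping only the multiplets counted in $\Sigma$, which are relativistic for
$T\geq5$~GeV, we find
\be
 \sum_f|C_f|^2\geq G^2\ .
\ee

As is customary~\cite{Escudero,LRX}, we describe the right-handed neutrinos by a
temperature $T_R$. With Boltzmann statistics one has $n=T^3/\pi^2$ and
$\langle\sigma v\rangle=2G^2T^2/\pi$, and a reaction transfers a mean energy
$8T$. Fermi-Dirac statistics multiply the rate by 0.884~\cite{Escudero}. For
$T_R<T$ all omitted processes add energy, so that the energy density per flavour,
$\rho_R=7\pi^2T_R^4/120$, obeys
\be\label{eq:rhoR}
 \dot\rho_R+4H\rho_R\geq0.884\,\frac{16\,G^2}{\pi^5}\,\big(T^9-T_R^9\big)\ .
\ee

Let $g_s(T)$ count the entropy of the rest of the plasma, and set
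\be
 N_{\rm eq}=3\Big(\frac{10.75}{g_s}\Big)^{4/3}\ ,\qquad
 N=N_{\rm eq}\,\frac{T_R^4}{T^4}\ .
\ee
The quantity $N$ is proportional to $\rho_R$ divided by the $4/3$ power of that
entropy density, and its final value is $\dN$. Suppose that $g_s\leq\bar g$ below
some temperature $T_*$, so that
$N_{\rm eq}\geq\bar N\equiv3(10.75/\bar g)^{4/3}$. Whenever $N<\bar N$ we have
$T_R<T$, and the comoving entropy of the plasma does not increase.
Eq.~\eqref{eq:rhoR} then gives
\be
 \dot N\geq\Gamma N_{\rm eq}\Big[1-\Big(\frac N{N_{\rm eq}}\Big)^{9/4}\Big]
 \geq\Gamma\Big[N_{\rm eq}-\frac{N^2}{N_{\rm eq}}\Big]
 \geq\Gamma\Big[\bar N-\frac{N^2}{\bar N}\Big]\ ,\qquad
 \Gamma=0.0802\,G^2T^5\ .
\ee
Whatever the abundance at $T_*$, it follows that $\dN\geq\bar N\tanh\tau$, where
$\tau=\int\Gamma\,{\rm d}t$ is taken from $T_*$ down to 5~GeV.

The spectra below have fewer than 128 effective degrees of freedom in the energy
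density, so that $\Gamma/H\geq5.2\times10^{16}~\GeV\;G^2T^3$. The total entropy
cannot decrease, and the right-handed neutrinos carry at most 5.25 degrees of
freedom. For $T_*\geq20$~GeV, the product of $T^3$ and the comoving volume thus
never falls by more than a factor $1+5.25/85$. Integrating over the logarithm of
the scale factor, we obtain
\be\label{eq:tanh}
 \dN\geq3\Big(\frac{10.75}{\bar g}\Big)^{4/3}
 \tanh\big(1.6\times10^{16}~\GeV\;G^2T_*^3\big)\ .
\ee

It remains to fix $\bar g$, and we choose $T_*=M_{\rm min}/4$. The SM contributes
less than 86 to $g_s$ at 20~GeV and less than 102 at 100~GeV~\cite{Borsanyi}. We
count the right sneutrinos as six massless states. Any other state of mass $xT$
adds at most $(45x^3/4\pi^4)\sum_nK_3(nx)/n$, which is 0.222 for $x=4$ and 0.007
for $x=9$. The 42 slepton, electroweakino and heavy doublet states hence add at
most 9.33. The 88 coloured states add at most 0.62, and the $Z'$ and singlet
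bosons are negligible. Table~\ref{tab:limits} lists the values of $\bar g$ and
the limits that follow from Eqs.~\eqref{eq:data} and~\eqref{eq:tanh}.

\begin{table}[h]
 \setlength\tabcolsep{7pt}\renewcommand{\arraystretch}{1.4}
 \begin{tabular}{c|c|c|c|c||c|c|c|c}
 $M_{\rm min}$ & $T_*$ & $\bar g$ & $\bar N$ & $G_{\rm max}$ [GeV$^{-2}$] &
 $U(1)'_\psi$ & $U(1)'_\eta$ & $U(1)'_I$ & $U(1)'_S$\\ \hline
 80~GeV & 20~GeV & 102 & 0.149 & $8.5\times10^{-11}$ & 24 & 44 & 49 & 56\\
 400~GeV & 100~GeV & 118 & 0.123 & $9.2\times10^{-12}$ & 75 & 136 & 149 & 173
 \end{tabular}
 \caption{\it Upper limits on $G$ at the 95\% confidence level, and the
 corresponding lower limits on $M_{Z'}$ in TeV. The mass limits are given for
 $g'=0.46$ and scale linearly with $g'$.\label{tab:limits}}
\end{table}

These mass limits are much stronger than those of Refs.~\cite{BLL,SG,AGS}, mainly
because the data have improved. They do not by themselves exclude sneutrino dark
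matter, since $G$ vanishes both for $M_{Z'}\to\infty$ and for
$\theta_{E_6}\to\theta_N$. We now show that the relic density bounds $G$ from
below.

\section{Sneutrino Dark Matter}\label{sec:snu}

\subsection{Relic density}\label{sec:relic}

With $x=m/T$, the sneutrino yield obeys~\cite{GG}
\be
 \frac{{\rm d}Y}{{\rm d}x}=-\sqrt{\frac\pi{45}}\,M_{\rm Pl}\,m\,g_*^{1/2}\,
 \frac{\langle\sigma v\rangle}{x^2}\,\big(Y^2-Y_{\rm eq}^2\big)\ .
\ee
Including antiparticles, $\Omega h^2=5.49\times10^8\,(m/\GeV)\,Y_\infty$. For
$x\geq15$ all superpartners are non-relativistic. The plasma then has at most 120
degrees of freedom, and $g_*^{1/2}\leq11$. We drop $Y_{\rm eq}^2$ and integrate
from $x=15$, where $Y\geq Y_{\rm eq}\geq2.4\times10^{-8}$. For $m\geq1$~GeV this
gives
\be\label{eq:J}
 \frac1{\Omega h^2}\leq0.08+8.13\times10^{11}~\GeV^2\ \frac J{4\pi}\ ,\qquad
 J=\int_{15}^\infty\frac{{\rm d}x}{x^2}\,\langle\sigma v\rangle\ .
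\ee
Late decays into sneutrinos, or additional degenerate flavours, only increase
$\Omega h^2$.

At lowest order in its $U(1)'$ coupling, the sneutrino pair annihilates at a
single vertex. This vertex is either the operator ${\cal O}$ of
Eq.~\eqref{eq:O} or $g'Q_\nu(p_1-p_2)^\mu Z'_\mu$. The two have different angular
momenta and do not interfere. Let $\rho(s)\geq0$ be the K\"all\'en-Lehmann
density of ${\cal O}$, and $\rho_V(s)\geq0$ the spin-one density of
$g'Q_\nu Z'_\mu$. They are normalised so that a narrow state with coupling $g$
contributes $g^2\delta(s-M^2)$. Summing over all final states gives
\be
 \sigma(s)=\frac{\pi\,\hat\rho(s)}{\sqrt{s(s-4m^2)}}\ ,\qquad
 \hat\rho=\rho+(s-4m^2)\,\rho_V\ .
\ee
This includes every $s$-channel resonance with its tails, the contact terms, and
the $WW$, $ZZ$, $hh$ and fermionic continua. With $\gamma=\sqrt s/(2m)$, the
relativistic thermal average~\cite{GG} becomes
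\be\label{eq:Jexact}
 J=\frac\pi{4m^4}\int_{4m^2}^\infty{\rm d}s\ \hat\rho(s)\,W(\gamma)\ ,\qquad
 W(\gamma)=\sqrt{\gamma^2-1}\int_{15}^\infty\frac{{\rm d}x}x\,
 \frac{K_1(2\gamma x)}{K_2(x)^2}\ .
\ee

The Bessel functions satisfy $K_1\leq K_{3/2}\leq K_2$, where
$K_{3/2}(z)=\sqrt{\pi/2z}\,e^{-z}(1+1/z)$. Hence
$K_1(2\gamma x)/K_2(x)^2\leq\sqrt{x/(\pi\gamma)}\,e^{-2(\gamma-1)x}$, and
\be\label{eq:W}
 W(\gamma)\leq\sqrt{\frac{\gamma+1}{2\gamma}}\
 {\rm erfc}\sqrt{30(\gamma-1)}\leq e^{-30(\gamma-1)}\leq y^{-15}\ ,\qquad
 y=\gamma^2=\frac s{4m^2}\ .
\ee
We now write $\pi/(4m^4)=4\pi y^2/s^2$ in Eq.~\eqref{eq:Jexact}. For $y\geq1$,
the weights of $\rho/s^2$ and $\rho_V/s$ are respectively bounded by
\be
 y^{-13}\leq F(y)\equiv\frac{4y}{(1+y)^2}\ ,\qquad
 (y-1)\,y^{-14}\leq\frac1{13e}<\frac1{30}\ .
\ee
Since the densities are positive, the integrals can be extended below threshold:
\be\label{eq:disp}
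 \frac J{4\pi}\leq\Phi+\frac1{30}\int_0^\infty\frac{{\rm d}s}s\,\rho_V(s)\ ,
 \qquad
 \Phi=\int_0^\infty\frac{{\rm d}s}{s^2}\,\rho(s)\,F\Big(\frac s{4m^2}\Big)\ .
\ee
The coefficient of $\Phi$ is optimal. Indeed $W\to1$ for $\gamma\to1^+$, so that
a narrow scalar just above threshold saturates the bound.

Both terms in Eq.~\eqref{eq:disp} are Euclidean quantities. The vector integral
is $g'^2Q_\nu^2$ times the $Z'$ propagator at zero momentum. It is at most
$G_\nu$, because the doublets add a positive semi-definite term to the gauge
boson mass matrix. For the scalar term, let
$\Pi(Q^2)=\int{\rm d}s\,\rho(s)/(s+Q^2)$, defined up to one subtraction. Partial
fractions give
\be
 \Phi=\frac{\Pi(0)-\Pi(4m^2)}{m^2}+4\,\Pi'(4m^2)\ .
\ee
No propagator goes on shell at these momenta. Widths and continua are therefore
ordinary loop corrections to $\Phi$, however close $2m$ is to a resonance. At
leading order $\Pi=\sum_ig_i^2/(M_i^2+Q^2)$, and Eqs.~\eqref{eq:poles},
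\eqref{eq:J} and~\eqref{eq:disp} yield
\be\label{eq:omega}
 \boxed{\ \frac1{\Omega h^2}\leq0.08+8.13\times10^{11}~\GeV^2
 \left[G_h\,F\Big(\frac{M_h^2}{4m^2}\Big)
 +G_\nu\,F\Big(\frac{M_{Z'}^2}{4m^2}\Big)+\frac{G_\nu}{30}\right]\ }
\ee
An acceptable relic density requires the bracket to be at least
$1.0\times10^{-11}~\GeV^{-2}$.

Amplitudes of second order in the sneutrino couplings are not included. We check
that they are small when $G_h,G_\nu\lesssim10^{-11}~\GeV^{-2}$, which is the
region we want to exclude. Consider first the emission of two bosons from the
sneutrino line. At threshold, the denominator of the sneutrino propagator has
magnitude $2m^2-(M_i^2+M_j^2)/2\geq M_iM_j$. For two scalars, each diagram is then
at most $|g_ig_j|/(M_iM_j)\leq m^2(G_h+G_\nu)$. Vector emission scales in the
same way, each vertex being at most of order $m^2G_\nu^{1/2}$. The contribution
to $J$ is of order $m^2(G_h+G_\nu)^2/(480\pi)$. This is a few times $10^{-5}$ of
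the required value even at $m=100$~TeV.

Neutralino exchange gives $\sigma v=|A|^2/(4\pi)$ for
$\tilde\nu\tilde\nu\to\nu_R\nu_R$, where $A=\sum_iy_i^2m_i/(m_i^2+m^2)$ and
$y_i=\sqrt2g'Q_\nu N_{i\tilde Z'}$. Unitarity of the mixing matrix $N$ implies
$\sum_i|y_i|^2=2g'^2Q_\nu^2\leq4/3$. The singlino row of the neutralino mass
matrix, used as in Eq.~\eqref{eq:gi}, implies
\be
 \sum_i\frac{|y_i|^2}{m_i^2}\leq
 2G_\nu\Big(1+\frac{|\lambda|v}{\sqrt2M_{\rm min}}\Big)^2<4.2\,G_\nu\ .
\ee
By the Cauchy-Schwarz inequality $|A|^2<5.6\,G_\nu$, which adds less than
$0.003\,G_\nu$ to the bracket. The analogous contribution to
$\tilde\nu\tilde\nu^*\to\nu_R\bar\nu_R$ is in addition $p$-wave suppressed. We
allow 5\% for the neglected terms and require the bracket to exceed only
$9.5\times10^{-12}~\GeV^{-2}$.

\subsection{Constraints from dark radiation}\label{sec:floor}

The function $F(y)=\cosh^{-2}(\frac12\ln y)$ peaks at $F(1)=1$. Its two arguments
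in Eq.~\eqref{eq:omega} differ by a factor $M_{Z'}^2/M_h^2>255$, so that the two
values add up to less than 1.02 for every $m$. Dividing by $1.02+1/30$, we find
that any viable thermal sneutrino satisfies
\be
 \max(G_h,G_\nu)\geq9\times10^{-12}~\GeV^{-2}\ .
\ee
If $G_\nu$ is the larger constant, the first inequality in Eq.~\eqref{eq:CS}
bounds $G$. Otherwise we use the second, which with Eq.~\eqref{eq:Gh} reads
$G_h^{1/2}\leq\sqrt{31/60}\ (2v\mu_*^2/M_h^2)\,G$. The two cases together give
\be\label{eq:Gmin}
 G\geq\min\Big\{1.7\times10^{-11},\ \
 1.3\times10^{-10}\Big(\frac{\TeV}{\mu_*}\Big)^2\Big\}~\GeV^{-2}\ .
\ee
Inserting this in Eq.~\eqref{eq:tanh}, with $T_*=100$~GeV and $\bar g=118$, we
reach our main result. Under assumptions (i)--(iv), $\Omega h^2\leq0.121$ implies
\be\label{eq:main}
 \boxed{\ \dN\geq0.123\,\tanh\Big[\min\Big\{4.6,\
 \Big(\frac{4.0~\TeV}{\mu_*}\Big)^4\Big\}\Big]\ }
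\ee
The mixing angle, the gauge coupling, the kinetic mixing and the $Z'$ and
sneutrino masses have all dropped out.

For $\mu_*\leq3$~TeV the floor is $\dN\geq0.12$, which exceeds the
limit~\eqref{eq:data}. Ref.~\cite{AFF} scans $|\mu|\leq2$~TeV and
$|A_\lambda|\leq7$~TeV. With our normalisation of $A_\lambda$, and since
$M_A^2>0$ requires $\mu A_\lambda>0$, Eq.~\eqref{eq:mustar} gives
$\mu_*\lesssim\max(|\mu|,|A_\lambda|/4)\leq2$~TeV in this range. Such scenarios
cannot be rescued by a heavier $Z'$ boson, by another mixing angle or by a finer
tuning to a resonance.

Conversely, Eq.~\eqref{eq:data} requires the argument of the hyperbolic tangent
to be below 1.34. The first case of Eq.~\eqref{eq:Gmin} is then impossible, so
that the $Z'$ and singlet resonances are insufficient whatever the value of
$\mu_*$. The second case demands
\be\label{eq:mubound}
 \mu_*>3.7~\TeV\ ,
\ee
or 3.4~TeV for the weaker limit $\dN<0.116$. This number depends only on the
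fourth root of the neutrino production rate, and on the fourth root of the
required annihilation rate.

Some condition on $\mu_*$ is unavoidable. If $v_S\to\infty$ at fixed $\lambda$,
$r$ and $A_\lambda/\mu$, then $G\to0$ while $g_h$ stays constant. The sneutrino
becomes an ordinary Higgs-portal scalar, and its abundance no longer constrains
the right-handed neutrinos.

\subsection{Constraints from direct detection}\label{sec:dd}

At zero momentum transfer, $Z$ and $Z'$ exchange combine into the effective
charge $Q'+2Q_H(T_3-\sin^2\theta_WQ_{\rm em})$, with
$Q_H=Q_{H_u}\sin^2\beta-Q_{H_d}\cos^2\beta$. Kinetic mixing only adds a multiple
of $Q_{\rm em}$. The vector charge of the neutron is thus
$Q_{10}-Q_5-Q_H/2=Q_\nu-\frac12Q_S\cos^2\beta$, and the gauge contribution to the
cross section~\cite{BDP} takes the form
\be
 \sigma_n^V=\frac{\mu_n^2}\pi\,\frac{r^2\,(r-\frac12\cos^2\beta)^2}{v_S^4}\ ,
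\ee
where $\mu_n$ is the reduced mass. The neutron charge lies between $Q_\nu$ and
$(Q_{10}-3Q_5)/2$, whose squares are both at most $4\Sigma/15$. With
$G<9.2\times10^{-12}~\GeV^{-2}$ we get
\be
 \sigma_n^V\leq\frac{4m_n^2G^2}{15\pi}<2.5\times10^{-51}~{\rm cm}^2\ .
\ee
This is about three orders of magnitude below the strongest limit of
Ref.~\cite{LZ}. The gauge-mediated signal that distinguishes the models in
Ref.~\cite{AFF} is therefore far below present sensitivities.

Higgs exchange is instead bounded from below. The same limit on $G$ gives
$\frac{31}{30}G_\nu<5\times10^{-12}~\GeV^{-2}$, so that the relic density
requires $G_hF(M_h^2/4m^2)>4.5\times10^{-12}~\GeV^{-2}$. With the Higgs-nucleon
form factor $f_N\simeq0.3$,
\be
 \sigma_n^h=\frac{G_hf_N^2\,\mu_n^2m_n^2}{4\pi v^2m^2}\gtrsim
 10^{-50}~{\rm cm}^2\ \frac{\mu_n^2}{m_n^2}\Big(1+\frac{M_h^2}{4m^2}\Big)^2\ .
\ee
The surviving scenarios thus scatter off neutrons mainly through the Higgs boson,
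for every mixing angle.

\section{Neutralino Dark Matter and Collider Signals}\label{sec:neu}

Table~\ref{tab:limits} does not rely on assumption (iv). It applies equally to
neutralino dark matter and to sneutrinos whose abundance is set by
co-annihilation or by decays. For $M_{Z'}\leq5.2$~TeV and $g'\geq0.46$,
Eqs.~\eqref{eq:charges} and~\eqref{eq:G} with $\Sigma>1.21$ give
\be
 |\sin(\theta_{E_6}-\theta_N)|<1.4\times10^{-3}\ ,
\ee
which relaxes to $1.3\times10^{-2}$ for $M_{\rm min}=80$~GeV. Among the named
models and in the mass range of Ref.~\cite{AFF}, only $U(1)'_N$ remains. Its
right sneutrino is a gauge singlet, which leaves the neutralino as its thermal
candidate. An LHC discovery of a $Z'_\psi$, $Z'_\eta$ or $Z'_I$ boson would point
to heavy right-handed neutrinos or to a non-standard thermal history, as has been
stressed for other $U(1)'$ symmetries~\cite{AH,HL}.

\section{Summary and Conclusion}\label{sec:conc}

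We have derived a lower bound on the thermal abundance of the UMSSM right
sneutrino that covers all of its $s$-channel resonances at once. Together with
two inequalities among the $E_6$ charges, it shows that a sneutrino which
annihilates efficiently enough forces the right-handed neutrinos into
equilibrium, unless $\mu_*$ is several TeV. For $\mu_*\leq3$~TeV this gives
$\dN\geq0.12$ at every mixing angle and every $Z'$ mass above 2~TeV. Current data
then exclude, at the 95\% confidence level, the Higgs funnel scenarios of
Ref.~\cite{AFF} and their continuations to heavier or more weakly coupled $Z'$
bosons. They also close the $Z'$ and singlet resonances.

The floor does not cover co-annihilation, non-thermal production, early kinetic
decoupling~\cite{Binder} or spectra lighter than those of assumption (iii). In
those cases only the applicable limits of Table~\ref{tab:limits} remain. Entropy
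injection or Majorana masses for the right-handed neutrinos can remove these
limits as well. The exclusion is moreover of moderate significance, since
$\dN=0.12$ lies $2.5\sigma$ above the central value of Eq.~\eqref{eq:data}. The
prediction~\eqref{eq:main} does not depend on that measurement, and a
determination of $N_{\rm eff}$ to $\pm0.03$ would test it at the $4\sigma$ level.

\end{document}
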